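\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\Dh}[2]{\widehat{\mathscr{D}}^{(#1)}_{\mathscr{#2}}}
\newcommand{\DhQ}[2]{\widehat{\mathscr{D}}^{(#1)}_{\mathscr{#2},\mathbb{Q}}}
\newcommand{\DtQ}[2]{\widetilde{\mathscr{D}}^{(#1)}_{\mathscr{#2},\mathbb{Q}}}
\newcommand{\Dd}[1]{\mathscr{D}^{\dag}_{\mathscr{#1},\mathbb{Q}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ini}{in}
\newcommand{\sext}{\mathop{\mathcal{E}xt}\nolimits}
\newcommand{\shom}{\mathop{\mathcal{H}om}\nolimits}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
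\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{thmM}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{thm}

\begin{document}
\title{Poincar\'e duality for non-characteristic morphisms and stability of
characteristic cycles of arithmetic $\ms{D}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abe proved that the extraordinary pull-back of arithmetic $\ms{D}$-modules by a
smooth morphism commutes with duality up to a shift and a Tate twist. He expected
the same for morphisms which are smooth only outside the divisors, and for
non-characteristic morphisms. We prove the first statement. We prove the second
for all holonomic modules, with or without Frobenius structure. Among coherent
$F$-modules, the second statement characterizes the holonomic ones, and an
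example shows that it can fail. The main tool is a monotonicity property of
characteristic cycles with respect to the level. It implies that the
characteristic cycle of a holonomic module stabilizes, in any dimension.
\end{abstract}

\section*{Introduction}
The main theorem of Abe's paper \cite[3.10]{Ab1} compares the two pull-back
functors of arithmetic $\ms{D}$-modules for a smooth morphism. The remark which
follows it proposes two ways to weaken the smoothness hypothesis. We settle both.
Our goals are the following.
\begin{itemize}
\item[(G1)] Prove the comparison for morphisms which are smooth only outside the
divisors of overconvergent singularities.
\item[(G2)] Prove it for morphisms which are non-characteristic for a holonomic
module, without assuming that the module has a Frobenius structure.
\item[(G3)] Determine the coherent $F$-modules for which the non-characteristic
statement is true.
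\end{itemize}

As for (G1), the comparison is known for smooth morphisms of varieties and
overholonomic complexes with Frobenius structure \cite[\S1.5]{Ab3}. We treat
arbitrary coherent complexes, for which the coherence of the pull-back is part of
the problem.

Goal (G2) is the analog of a theorem of Kashiwara \cite{Ka}. The earlier results
closest to it, as far as we know, are the purity theorem for isocrystals
\cite[5.6]{Ab1} and Caro's study of characteristic varieties under inverse and
direct images \cite[\S1.2]{Ca4}. Without Frobenius structure even the statement
needs a proof, because the characteristic variety of level $m$ varies with $m$.
A conjecture of Abe predicts that it stabilizes, and he proved this for curves
\cite{Ab2}. We prove the stabilization for holonomic modules in any dimension
(Theorem \ref{stable}). Thus every holonomic module $\ms{M}$ has a characteristic
variety $\Car(\ms{M})$ and a characteristic cycle $\CC(\ms{M})$.

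Goal (G3) arises because the expectation in \cite{Ab1} concerns all coherent
$F$-modules. In that generality it is false.
\bigskip

We now state the results. Let $f\colon(\ms{X},Z)\to(\ms{Y},W)$ be a morphism of
d-couples, that is, of smooth formal schemes equipped with divisors of their
special fibers. Let $f_U\colon U\to V$ be the induced morphism between the
complements of the divisors, and put $d_f:=\dim X-\dim Y$. The pull-back
$f_U^\circ$ of subsets and cycles of the cotangent bundle is recalled in
\ref{cotangent}.

\begin{thmM}
Let $\ms{M}\in D^b_{\mathrm{coh}}(\Dd{Y}({}^\dag W))$. Assume that either
\begin{itemize}
\item[\rm(i)] $f_U$ is smooth, or
\item[\rm(ii)] the modules $\ms{H}^j(\ms{M})|_V$ are holonomic, and $f_U$ is
non-characteristic for their characteristic varieties.
\end{itemize}
Then $f^!\ms{M}$ is coherent, and there is a canonical isomorphism, compatible
with Frobenius,
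\begin{equation}\label{PD}\tag{P}
\mb{D}_{\ms{X},Z}(f^!\ms{M})(d_f)[2d_f]\xrightarrow{\sim}
f^!\mb{D}_{\ms{Y},W}(\ms{M}).
\end{equation}
If $\ms{M}$ is a module, so is $f^!\ms{M}[-d_f]$. In case {\rm(ii)} this module
is holonomic on $U$, and its characteristic variety lies in
$f_U^\circ\Car(\ms{M}|_V)$. Its characteristic cycle is
$f_U^\circ\CC(\ms{M}|_V)$ whenever $\dim(U\times_V\Car(\ms{M}|_V))\leq\dim X$.
\end{thmM}

The last formula is the counterpart of Saito's formula for \'etale sheaves
\cite{Sa}. Holonomicity is the right hypothesis in (ii). Indeed, a coherent
$F$-$\Dd{Y}$-module is holonomic \emph{if and only if} all its non-characteristic
pull-backs are coherent (Theorem \ref{converse}). In \ref{example} we construct a
non-holonomic coherent $F$-module on $\widehat{\mb{G}}_m^2$ and a
non-characteristic curve for which the two sides of (\ref{PD}) are not
isomorphic. In the absence of divisors, loss of coherence is the only obstruction
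(Proposition \ref{criterion}). A variant of the example shows that the
stabilization predicted in \cite{Ab2} also fails without holonomicity.

At a fixed level $m$, Kashiwara's method can be adapted. The difficulty is that
the pull-back by a closed immersion does not commute with raising the level: the
comparison map is only surjective. We attach to a characteristic cycle a vector
of degrees, and show that it cannot increase lexicographically when the level is
raised. For holonomic modules the degrees are integers, and this forces the
comparison maps to become bijective. The proof joins the levels $m$ and $m+1$ by
a continuous family of norms. The idea of following initial forms as a weight
varies is taken from the theory of slopes of complex $\ms{D}$-modules (cf.\
\cite{ACG}).
\bigskip

The paper is organized as follows. In \S1 we describe characteristic cycles
through the center of $\ms{D}^{(m)}_X$. In \S2 we prove the monotonicity and the
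stabilization. In \S3 we study non-characteristic pull-backs at a fixed level. In
\S4 we pass to the limit and obtain (G1) and (G2). Goal (G3) is reached in \S5.

\subsection*{Notation}

\begin{para}
Let $R$ be a complete discrete valuation ring of mixed characteristic $(0,p)$,
with uniformizer $\pi$, fraction field $K$ and perfect residue field $k$. Formal
schemes are smooth, separated, quasi-compact and equidimensional over $R$. The
special fiber of $\ms{X}$ is $X$, and $d_X:=\dim X$. Whenever Frobenius is
mentioned, we fix $q=p^s$ and an automorphism $\sigma$ of $R$ lifting the $q$-th
power map. An $F$-module is a module $\ms{M}$ with an isomorphism
$F^*\ms{M}^\sigma\cong\ms{M}$. Tate twists are as in \cite{Ab1}.
\end{para}

\begin{para}\label{facts}
A morphism of d-couples $(\ms{X},Z)\to(\ms{Y},W)$ is a morphism $f\colon X\to Y$
such that $f^{-1}(W)$ is a divisor with support in $Z$ \cite[3.1]{Ab1}. Divisors
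may be empty. We put $U:=X\setminus Z$, $V:=Y\setminus W$, and
$\DtQ{m}{X}:=(\widehat{\mc{B}}^{(m)}_{\ms{X}}(Z)\hot\Dh{m}{X})_{\mb{Q}}$. The
limit of these rings is $\Dd{X}({}^\dag Z)$. A coherent module $\ms{M}$ over it
has a \emph{model}, that is, a system of coherent modules
$\ms{M}^{(m)}=\DtQ{m}{X}\otimes\ms{M}^{(m_0)}$ with limit $\ms{M}$. Two models
agree for large $m$. For each of these rings $\ms{D}$, the dual functor is
$\mb{D}=R\shom_{\ms{D}}(-,\ms{D})\otimes\omega_{\ms{X}}^{-1}[d_X]$.

We use Berthelot's foundations \cite{Be1,Be2,Be3} freely, in particular the
flatness of $\DhQ{m}{X}\to\DhQ{m+1}{X}$. Bounded coherent complexes over
$\DhQ{m}{X}$ and $\Dd{X}({}^\dag Z)$ are perfect (\cite[4.4]{Be2}, \cite{NH}). We
also use \cite[4.3.12]{Be1}:
\begin{equation}\label{faithful}
\text{a coherent $\Dd{X}({}^\dag Z)$-module which vanishes on $U$ is zero.}
\end{equation}
\end{para}

\begin{para}
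The functor $f^!$ and the completed tensor product are defined on Berthelot's
category $\underrightarrow{LD}^b_{\mb{Q},\mathrm{qc}}$ of inductive systems. We
put $f^*:=f^![-d_f]$. The limit functor identifies the subcategory of coherent
objects with $D^b_{\mathrm{coh}}(\Dd{X}({}^\dag Z))$, and coherence is a local
property (\cite[4.2]{Be3}, \cite{Ca2}). We say that an object is \emph{coherent
as a sheaf} if its limit has coherent cohomology, which is a weaker condition.
\end{para}

\begin{para}\label{cotangent}
A morphism $f\colon X\to Y$ induces
$T^*X\xleftarrow{\rho}X\times_YT^*Y\xrightarrow{\varpi}T^*Y$. It is
\emph{non-characteristic} for a closed conical subset $C\subset T^*Y$ if
$\varpi^{-1}(C)\cap\ker\rho$ lies in the zero section. For $C=T^*Y$ this means
that $f$ is smooth. For a closed subset $C$ such that $\rho$ is finite on
$\varpi^{-1}(C)$, we put $f^\circ C:=\rho(\varpi^{-1}C)$. If moreover $z$ is an
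$n$-cycle supported in $C$ and $\dim\varpi^{-1}(C)\leq n+d_f$, we put
$f^\circ z:=\rho_*\varpi^*z$. For a coherent sheaf $H$ with support of dimension
$\leq n$, we write $z_n(H)$ for its $n$-cycle.
\end{para}

\section{Supports over the center}
In this section and the next there is no divisor, and $d:=d_X$. We collect the
properties of the level $m$ version of the $p$-support (cf.\ \cite{Bi}).

\begin{para}\label{center}
Put $Q:=p^{m+1}$. The ring $\ms{D}^{(m)}_X$ is an Azumaya algebra of rank
$Q^{2d}$ over its center. Since $k$ is perfect, the center is canonically
isomorphic to $\mc{O}_{T^*X}$ as a ring \cite[\S3]{GLQ}. In local coordinates the
isomorphism is
\[
a\mapsto a^Q\quad(a\in\mc{O}_X),\qquad
\xi_i\mapsto\zeta_i:=\partial_i^{\langle Q\rangle_{(m)}}=p!\,\partial_i^{[Q]}.
\]
So coherent $\ms{D}^{(m)}_X$-modules are coherent sheaves on $T^*X$.

Let $\ms{N}$ be a coherent $\DhQ{m}{X}$-module. Choose a lattice $\ms{N}^\circ$,
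that is, a coherent $\Dh{m}{X}$-submodule spanning $\ms{N}$, and put
$\overline{\ms{N}}:=\ms{N}^\circ/\pi$. Let $\Sigma(\ms{N})\subset T^*X$ be the
support of $\overline{\ms{N}}$. It is empty only if $\ms{N}=0$, and it need not
be conical. If $\dim\Sigma(\ms{N})\leq n$, put
\[
Z_n(\ms{N}):=Q^{-n}z_n(\overline{\ms{N}}).
\]
The usual comparison of lattices shows that $\Sigma$ and $Z_n$ are well defined
and that $Z_n$ is additive. By the Azumaya property, $Z_d$ \emph{has integer
coefficients}. The same definitions apply to right modules; changing sides
multiplies $\Sigma$ by $-1$.

Let $\ms{H}$ be a coherent $\Dh{m}{X}$-module, and $\ms{H}[\pi]$ the kernel of
$\pi$. Filtering the torsion of $\ms{H}$ by powers of $\pi$, we see that
$\ms{H}[\pi]$ is supported in the support of $\ms{H}/\pi$, and that
\begin{equation}\label{herbrand}
[\ms{H}/\pi]-[\ms{H}[\pi]]=[\overline{\ms{H}_{\mb{Q}}}]
\end{equation}
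in the Grothendieck group of coherent sheaves with this support.
\end{para}

\begin{para}\label{cones}
For a closed subvariety $C\subset T^*X$, let $C^+$ and $C^-$ be the limits of the
cycles $\lambda C$ for $\lambda\to0$ and $\lambda\to\infty$. They are conical
cycles of the same dimension as $C$. They are defined by the parts of highest,
resp.\ lowest, degree in $\xi$ of the equations of $C$. The cycle $C^-$ may be
zero, whereas $C^+$ projects onto the closure of the image of $C$ in $X$. We
extend both operations linearly.

Let $H$ be a coherent sheaf on $T^*X$ of dimension $\leq n$. Its graded sheaf for
a good increasing filtration has cycle $z_n(H)^+$, and its support is the union
of the supports of the $C^+$, where $C$ runs over the components of the support
of $H$. Its graded sheaf for the powers of the ideal $(\xi)$ has dimension
$\leq n$ and cycle $z_n(H)^-$. These facts follow by specializing the Rees
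modules, which are flat over $\mb{A}^1$ (cf.\ \cite[1.7, 5.2]{Fu}).

A good filtration of $\overline{\ms{N}}$ with respect to the order is also good
over the center. Hence Berthelot's characteristic variety $\Car^{(m)}(\ms{N})$
\cite[5.2]{Be3}, viewed in $T^*X$, is the union of the supports of the $C^+$ for
the components $C$ of $\Sigma(\ms{N})$. We put
\[
\CC_n(\ms{N}):=Z_n(\ms{N})^+ .
\]
For $m=0$ and $n=d$ this is Berthelot's characteristic cycle.
\end{para}

\begin{para}\label{frob}
The module $F^*\ms{N}^\sigma$ has level $m+s$. On its reduction, $\zeta_i$ acts
as $1\otimes\zeta_i$ \cite[2.2.4]{Be2}. As a sheaf on $T^*X$ this reduction is
therefore locally a sum of $q^d$ copies of $\overline{\ms{N}}$, so
\begin{equation}\label{frobcycle}
\Sigma(F^*\ms{N}^\sigma)=\Sigma(\ms{N}),\qquad
Z_n(F^*\ms{N}^\sigma)=q^{d-n}Z_n(\ms{N}).
\end{equation}
If $\ms{M}$ is a coherent $F$-$\Dd{X}$-module, then
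$\ms{M}^{(m+s)}\cong F^*\ms{M}^{(m)\sigma}$ for large $m$. Berthelot's variety
$\Car(\ms{M})$ is the common value of $\Car^{(m)}(\ms{M}^{(m)})$ for the large
multiples $m$ of $s$.
\end{para}

Similar statements to the next lemma are found in \cite{Bi} and \cite{Ca3}.

\begin{lem}\label{ext}
The set $\Sigma(\sext^j(\ms{N},\DhQ{m}{X}))$ contains the components of
$\Sigma(\ms{N})$ of codimension $j$, and lies in the union of those of
codimension $\leq j$.
\end{lem}
\begin{proof}
Put $\ms{H}^j:=\sext^j(\ms{N}^\circ,\Dh{m}{X})$. There are exact sequences
\[
0\to\ms{H}^j/\pi\to\sext^j(\overline{\ms{N}},\ms{D}^{(m)}_X)\to
\ms{H}^{j+1}[\pi]\to0 .
\]
By the Azumaya property, the middle term has the same support as
$\sext^j_{\mc{O}}(\overline{\ms{N}},\mc{O}_{T^*X})$. This gives the second
assertion. At the generic point of a component of codimension $c$, the middle
term is non-zero exactly for $j=c$. At that point $\ms{H}^c[\pi]$ and
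$\ms{H}^{c+1}/\pi$ vanish. Hence $\ms{H}^{c+1}[\pi]$ vanishes, and
$\ms{H}^c/\pi$ does not. We conclude by (\ref{herbrand}).
\end{proof}

\begin{para}\label{hol}
A coherent module over $\DhQ{m}{X}$ or $\Dd{X}$ is \emph{holonomic} if its dual
is concentrated in degree $0$. For $F$-modules this is equivalent to
$\dim\Car\leq d$ \cite{Vi}, and for $\Dd{X}$-modules in general it is equivalent
to Caro's definition \cite{Ca1}. If $\ms{M}$ is holonomic, then $\ms{M}^{(m)}$ is
holonomic for large $m$, by flatness. By Lemma \ref{ext}, all components of
$\Sigma(\ms{M}^{(m)})$ then have dimension $d$.
\end{para}

\section{Stability of characteristic cycles}
We now compare the cycles of a module at two consecutive levels.

\begin{para}\label{order}
Let $C\subset T^*X$ be a closed subvariety, and $\eta\in X$ the image of its
generic point. Let $b(C)$ be the dimension of $\overline{\{\eta\}}$, and let
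$\deg C_\eta$ be the degree of $C_\eta\subset\mb{A}^d_{k(\eta)}$. For an
effective conical $n$-cycle $z=\sum m_C[C]$ with rational coefficients, put
\[
\deg_bz:=\sum_{b(C)=b}m_C\deg C_\eta,\qquad \deg z:=(\deg_dz,\dots,\deg_0z).
\]
We order these vectors lexicographically, and write $z\preceq z'$ if $z=z'$ or
$\deg z<\deg z'$. This is a partial order compatible with sums. If $z'-z$ is
effective, then $z\preceq z'$.

\begin{lem*}
For every effective $n$-cycle $z$ we have $z^-\preceq z^+$, with equality only if
all components of $z$ are conical.
\end{lem*}
\begin{proof}
A conical subvariety $C$ satisfies $C^\pm=[C]$. So it suffices to show
$\deg C^-<\deg C^+$ when $C$ is not conical. Put $b:=b(C)$. Both cycles lie over
$\overline{\{\eta\}}$, so their degrees of index $>b$ vanish. By their
descriptions through graded rings, $\deg_bC^+$ is the degree of $C_\eta$, and
$\deg_bC^-$ is the multiplicity of $C_\eta$ at the origin. Over an algebraically
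closed field, the multiplicity of a variety at a point is at most its degree,
with equality only for a cone with that vertex; this is seen by projecting from
the point. Some geometric component of $C_\eta$ is not a cone with vertex $0$.
Hence $\deg_bC^-<\deg_bC^+$.
\end{proof}
\end{para}

\begin{prop}\label{mono}
Assume that $\ms{X}$ is affine with local coordinates. Let $\ms{N}$ be a coherent
$\DhQ{m}{X}$-module with $\dim\Sigma(\ms{N})\leq n$, and put
$\ms{N}':=\DhQ{m+1}{X}\otimes\ms{N}$. Then $\dim\Sigma(\ms{N}')\leq n$, and
\[
\CC_n(\ms{N}')\preceq Z_n(\ms{N})^-\preceq\CC_n(\ms{N}).
\]
\end{prop}

The proof occupies paragraphs \ref{norms}--\ref{proofmono}.

\begin{para}\label{norms}
Put $A:=\Gamma(\ms{X},\mc{O}_{\ms{X}})$, $Q:=p^{m+1}$ and
$\delta_i:=\partial_i^{[Q]}$. Let $E:=\bigoplus A\,\partial^{[\lambda]}$, the sum
being over the multi-indices with all $\lambda_i<Q$. For such $\lambda$ we have,
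up to units of $\mb{Z}_{(p)}$,
\[
\partial^{\langle\lambda+Q\mu\rangle_{(m)}}=\partial^{[\lambda]}(p\delta)^\mu,
\qquad
\partial^{\langle\lambda+Q\mu\rangle_{(m+1)}}=\partial^{[\lambda]}\delta^\mu .
\]
Choose $r$ generators of $\ms{N}$. Let $v$ be the $\pi$-adic valuation on
$E_K^r$, normalized by $v(p)=1$. For a real number $w\in[0,1]$, let $L_w$ be the
Banach space of series $P=\sum_\mu e_\mu\delta^\mu$ with $e_\mu\in E^r_K$ and
$v(e_\mu)-w|\mu|\to\infty$. Its valuation is
\[
v_w(P):=\min_\mu\bigl(v(e_\mu)-w|\mu|\bigr).
\]
Then $L_1\subset L_w\subset L_0$, and $L_1$ and $L_0$ are the free modules of
rank $r$ of levels $m$ and $m+1$. Write $\Gamma(\ms{X},\ms{N})=L_1/I$. Then
$\Gamma(\ms{X},\ms{N}')$ is the quotient of $L_0$ by the closure of $I$.

The binomial coefficient $\binom{l+l'}{l}$ is divisible by $p$ when
$l,l'<Q\leq l+l'$. Hence the Leibniz formula gives
\begin{equation}\label{comm}
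[\delta_i,E]\subset E+pE\delta_i .
\end{equation}
Thus $v_w([\delta_i,P])\geq v_w(P)$, and by induction
\begin{equation}\label{gap}
v_w(\delta^\mu P-P\delta^\mu)\geq v_w(P\delta^\mu)+w .
\end{equation}

Put $S:=\Gamma(T^*X,\mc{O})=(A/\pi)[\xi]$ and $\overline{L}:=(E/\pi)^r[\xi]$. We
let $a\in A/\pi$ act on $\overline{L}$ as left multiplication by $a^Q$. Then
$\overline{L}$ is a finite graded $S$-module. For $0\neq P\in L_w$, define
\[
\ini_w(P):=\sum_{v(e_\mu)-w|\mu|=v_w(P)}\bar e_\mu\,\xi^\mu\in\overline{L},
\]
where $\bar e_\mu$ is the reduction of $e_\mu$ after scaling it to valuation $0$
by a power of $\pi$. Let $J_w$ be the $k$-span of the $\ini_w(P)$ for
$0\neq P\in I$. It does not change if $I$ is replaced by its closure in $L_w$.

For $0\neq h\in\overline{L}$, let $h^+$ and $h^-$ be its non-zero homogeneous
parts of highest and lowest degree. Let $J_w^\pm$ be the span of the $h^\pm$ for
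$h\in J_w$. If $w>0$, then $J_w$ is an $S$-submodule by (\ref{gap}), and so are
$J_w^\pm$. By (\ref{comm}), $J_0^+$ is an $S$-submodule as well.
\end{para}

\begin{lem}\label{local}
Let $w_0\in[0,1]$, and let $w\in(0,1)$ be sufficiently close to $w_0$.

{\rm(i)} If $w<w_0$, then $J_{w_0}^-\subset J_w$.

{\rm(ii)} If $w>w_0$, then $J_{w_0}^+=J_w$.
\end{lem}
\begin{proof}
Give the part of degree $j$ of $\overline{L}$ the weight
$w_0j\in\mb{R}/v(K^\times)$. Each $\ini_{w_0}(P)$ has a single weight. A non-zero
linear combination of initial forms of the same weight is again an initial form.
Therefore $J_{w_0}^\pm$ is spanned by the $\ini_{w_0}(P)^\pm$ with $P\in I$, and
finitely many of these generate it over $S$. For a fixed $P\in L_1$ and $w$ close
to $w_0$, the form $\ini_w(P)$ equals $\ini_{w_0}(P)^+$ if $w>w_0$, and
$\ini_{w_0}(P)^-$ if $w<w_0$. This proves (i) and one inclusion in (ii).

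Let $w>w_0$ be close to $w_0$. Then $J:=J_{w_0}^+$ is generated by homogeneous
elements $\ini_w(P_1),\dots,\ini_w(P_l)$ with $P_i\in I$. Let $P_i^0$ be the sum
of the terms of $P_i$ which contribute to $\ini_w(P_i)$. We scale $P_i$ so that
the coefficients of $P_i^0$ have valuation $0$. Choose a $k$-basis of $J$
consisting of elements $a^Q\xi^\mu\ini_w(P_i)$ with $a\in A$. Choose also a
graded complement $J'$ of the vector space $J$ in $\overline{L}$, and lift a
homogeneous basis of $J'$ to elements $c_\beta$ of
$\bigoplus_\mu E^r\delta^\mu$ which are homogeneous in $\delta$.

Since $K$ is discretely valued, the chosen elements $a^QP_i^0\delta^\mu$ and
$c_\beta$ form an orthogonal basis of $L_w$. By (\ref{gap}), there is a single
$\epsilon>0$ such that
\[
v_w(a^Q\delta^\mu P_i-a^QP_i^0\delta^\mu)\geq v_w(a^QP_i^0\delta^\mu)+\epsilon
\]
for all of them. So the elements $a^Q\delta^\mu P_i\in I$ and $c_\beta$ form
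another orthogonal basis, with the same initial forms. Write $0\neq P\in I$ as
$P'+P''$ according to these two families.

Suppose that $P''\neq0$. It lies in the closure of $I$ for $v_w$, hence for
$v_{w_0}$. Thus $\ini_{w_0}(P'')^+\in J$. On the other hand, $P''$ is a series in
the $c_\beta$, so $\ini_{w_0}(P'')^+\in J'$. This is a contradiction. Therefore
$P=P'$ and $\ini_w(P)\in J$.
\end{proof}

\begin{para}\label{proofmono}
\textbf{Proof of Proposition \ref{mono}.}
The second inequality is Lemma \ref{order}. For the first, put
$\Gamma_w:=\overline{L}/J_w^+$.

We begin with the two ends of the interval. The $S$-module $\overline{L}/J_1$ is
$\overline{\ms{N}}$, up to rescaling $\xi$ by a constant. Hence
\[
z:=z_n(\overline{L}/J_1^-)=Q^nZ_n(\ms{N})^- .
\]
Similarly $\overline{L}/J_0=\overline{\ms{N}'}$, and $\Gamma_0$ is its graded
module for the degree in $\delta$. The center of level $m+1$ is generated by the
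$a^{pQ}$ and the $\delta_i^p$. This filtration is good over that center, which
acts on $\Gamma_0$ through the $p$-th power map of $S$. As $k$ is perfect,
push-forward by this map multiplies $n$-cycles by $p^n$. Thus
$\dim\Sigma(\ms{N}')=\dim\Gamma_0$, and if this is $\leq n$, then
\[
z_n(\Gamma_0)=Q^n\CC_n(\ms{N}').
\]

Let $\Omega$ be the set of $w\in[0,1)$ such that $\dim\Gamma_w\leq n$ and
$z_n(\Gamma_w)\preceq z$. We have to show that $0\in\Omega$. For $w$ slightly
smaller than $w_0$, Lemma \ref{local} (i) shows that $\Gamma_w$ is a quotient of
$\overline{L}/J_{w_0}^-$. Taking $w_0=1$, we see that $\Omega\neq\emptyset$. Now
let $w_0:=\inf\Omega$. By Lemma \ref{local} (ii), $w_0\in\Omega$. Suppose
$w_0>0$, and take $w$ slightly smaller. Then $\dim\Gamma_w\leq n$ by \ref{cones},
and Lemma \ref{order} gives
\[
z_n(\Gamma_w)\preceq z_n(\overline{L}/J_{w_0})^-\preceq
z_n(\overline{L}/J_{w_0})^+=z_n(\Gamma_{w_0})\preceq z .
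\]
So $w\in\Omega$, which is absurd. Hence $w_0=0$.\qed
\end{para}

\begin{thm}\label{stable}
Let $\ms{M}$ be a holonomic $\Dd{X}$-module. For large $m$, the set
$\Sigma(\ms{M}^{(m)})$ is conical and equal to $\Car^{(m)}(\ms{M}^{(m)})$, and
the cycle $Z_d(\ms{M}^{(m)})=\CC_d(\ms{M}^{(m)})$ is independent of $m$.
\end{thm}
\begin{proof}
By quasi-compactness we may assume that $\ms{X}$ is affine with coordinates. By
\ref{hol} and Proposition \ref{mono}, the cycles $\CC_d(\ms{M}^{(m)})$ are
defined and non-increasing for $\preceq$ when $m$ is large. Their degrees lie in
the well-ordered set $\mb{N}^{d+1}$ by \ref{center}. So these cycles are
eventually constant. Both inequalities of Proposition \ref{mono} are then
equalities. By Lemma \ref{order} the $d$-dimensional components of
$\Sigma(\ms{M}^{(m)})$ are conical, and by \ref{hol} there are no others.
\end{proof}

We denote the stable cycle by $\CC(\ms{M})$ and its support by $\Car(\ms{M})$. By
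(\ref{frobcycle}), they agree with Berthelot's when $\ms{M}$ has a Frobenius
structure. By Lemma \ref{ext} and biduality, $\Car(\mb{D}\ms{M})=\Car(\ms{M})$.

We will also need the case $n=2d$ of the proposition. If $X$ is connected, define
the \emph{rank} of a coherent $\DhQ{m}{X}$-module by
$Z_{2d}(\ms{N})=\rk(\ms{N})[T^*X]$.

\begin{cor}\label{rank}
The rank of $\ms{N}$ depends only on $\Dd{X}\otimes\ms{N}$.
\end{cor}
\begin{proof}
It suffices to show that raising the level preserves the rank. Locally, write
$\ms{N}=(\DhQ{m}{X})^r/\ms{I}$. Then $\rk(\ms{N})+\rk(\ms{I})=r$, and by flatness
the same holds at level $m+1$. By Proposition \ref{mono} neither term increases,
so both are unchanged.
\end{proof}

\section{Non-characteristic pull-back at a fixed level}
From now on, levels are large enough for \cite[\S3]{Ab1} to apply.

\begin{para}\label{theta}
We recall Abe's homomorphism. Let $\ms{M}$ be a perfect complex and $\ms{E}$ a
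quasi-coherent complex on $\ms{Y}$. By \cite[3.6, 3.7]{Ab1}, the de Rham complex
satisfies
\begin{equation}\label{deRham}
\DR_{\ms{Y}}(\ms{E}\hot^{\mb{L}}\ms{M})[d_Y]\cong
(\omega_{\ms{Y}}\otimes\ms{E})\otimes^{\mb{L}}_{\ms{D}}\ms{M}.
\end{equation}
Take $\ms{E}=\mb{D}\ms{M}$. Then the identity of $\ms{M}$ gives a class
$\kappa\in H^0(\ms{Y},\DR(\mb{D}\ms{M}\hot^{\mb{L}}\ms{M}))$. Assume that
$f^*\ms{M}$ is perfect. By (\ref{deRham}) on $\ms{X}$, the pull-back of $\kappa$
is a homomorphism
\[
\theta_f\colon\mb{D}f^*\ms{M}\to f^*\mb{D}\ms{M}.
\]
This is the construction in the proof of \cite[3.10]{Ab1}, where smoothness
enters only through the perfectness of $f^*\ms{M}$. It applies at a fixed level.
By passage to the limit (cf.\ \cite[3.9]{Ab1}), it also applies to every coherent
$\Dd{Y}({}^\dag W)$-complex whose pull-back is coherent.

By construction $\theta_f$ is natural in $\ms{M}$, and is compatible with
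restriction to open subsets and with raising the level. It is transitive:
$\theta_{f\circ h}=h^*\theta_f\circ\theta_h$. By \cite[3.3]{Ab1}, the
identifications used on $\ms{Y}$ and on $\ms{X}$ commute with $F^*$ up to the
factors $q^{d_Y}$ and $q^{d_X}$. Hence, as in the proof of \cite[3.10]{Ab1},
$\theta_f$ defines a homomorphism (\ref{PD}) compatible with Frobenius. Abe's
theorem states that it is an isomorphism if $f\colon X\to Y$ is smooth.
\end{para}

\begin{para}\label{situation}
Let $\ms{Y}$ be affine with coordinates $x_1,\dots,x_a,t_1,\dots,t_c$, and let
$i\colon\ms{X}\hookrightarrow\ms{Y}$ be defined by $t_1=\dots=t_c=0$. Then $i^*$
is computed by the Koszul complex of $t=(t_j)$. Let $\Lambda\subset T^*Y$ be the
subbundle spanned by the $dt_j$.

In the rest of this section there is no divisor, $m$ is fixed, and we identify
coherent modules with their global sections. Put
$D^\circ:=\Gamma(\ms{Y},\Dh{m}{Y})$. Let $D^\circ_x$ be its subring of operators
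which involve no $\partial_{t_j}$. It is noetherian, the $t_j$ are central in it,
and $D_x^\circ/(t)=\Gamma(\ms{X},\Dh{m}{X})$. Put $D:=D^\circ_{\mb{Q}}$ and
$D_x:=D^\circ_{x,\mb{Q}}$. We call a finite $D$-module \emph{relatively finite}
if it has a lattice which is finite over $D_x^\circ$.

\begin{lem*}
Let $M$ be a finite module over a noetherian $\mb{Q}$-algebra in which
$t_1,\dots,t_c$ are central. Suppose that $M$ has additive operators $\partial_j$
with $[\partial_j,t_j]=1$ and $[\partial_j,t_l]=0$ for $l\neq j$. Then $t_j$ is
injective on $M/(t_1,\dots,t_{j-1})M$.
\end{lem*}
\begin{proof}
We may assume $j=1$. The $t_1$-power torsion $T$ of $M$ is finitely generated, so
it is killed by some $t_1^n$. It is stable under $\partial_1$. Hence it is killed
by $[\partial_1,t_1^n]=nt_1^{n-1}$, and $T=0$ by descending induction.
\end{proof}
\end{para}

\begin{prop}\label{finite}
Let $M$ be a finite $D$-module such that $\Car^{(m)}(M)\cap\Lambda$ lies in the
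zero section.

{\rm(i)} The module $M$ is relatively finite, and $i^*M$ is the coherent module
$M/(t)M$.

{\rm(ii)} We have $\Sigma(i^*M)\subset i^\circ\Sigma(M)$. If
$\dim\Sigma(M)\leq n$ and $\dim\varpi^{-1}\Sigma(M)\leq n-c$, then
$Z_{n-c}(i^*M)=i^\circ Z_n(M)$.
\end{prop}
\begin{proof}
By the graded Nakayama lemma, $\mathrm{gr}\,\overline{M}$ is finite over
$\mc{O}_Y^Q[\zeta_{x_1},\dots,\zeta_{x_a}]$. So is $\overline{M}$, and hence
$M^\circ$ is finite over $D_x^\circ$ by completeness. Now (i) follows from Lemma
\ref{situation}. We also see that $\rho$ is finite on $\varpi^{-1}\Sigma(M)$.

The homology modules of the Koszul complex $\mathrm{K}(t;M^\circ)$ are finite
over $D_x^\circ/(t)$, and they are $p$-torsion outside degree $0$. The homology
of its reduction $\mathrm{K}(t;\overline{M})$ is supported in
$i^\circ\Sigma(M)$. By (\ref{herbrand}), we get the inclusion in (ii) and the
equality $[\mathrm{K}(t;\overline{M})]=[\overline{i^*M}]$ of classes with this
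support. Moreover
\[
[\mathrm{K}(t_1^Q,\dots,t_c^Q;\overline{M})]=Q^c\,[\mathrm{K}(t;\overline{M})].
\]
The central elements $t_j^Q$ are the equations of $X\times_YT^*Y$ in $T^*Y$. So
the left side computes the intersection product, and
$i^\circ z_n(\overline{M})=Q^cz_{n-c}(\overline{i^*M})$. Divide by $Q^n$.
\end{proof}

\begin{prop}\label{dualfinite}
If $M$ is relatively finite, then $\theta_i\colon\mb{D}i^*M\to i^*\mb{D}M$ is an
isomorphism.
\end{prop}
\begin{proof}
The module $M$ is relatively finite for the hypersurface $t_c=0$, and $M/t_cM$ is
relatively finite for $t_1,\dots,t_{c-1}$. By transitivity we may assume $c=1$.
Put $\partial:=\partial_t$.

We first reduce to one equation, as in the classical proof. Put
$\delta:=\partial^{[p^m]}$. Since $M^\circ$ is a noetherian $D_x^\circ$-module,
each of its elements is killed by an operator
\[
P=\delta^n+a_{n-1}\delta^{n-1}+\dots+a_0,\qquad a_j\in D_x^\circ .
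\]
Filter $D^\circ/\pi$ by the order in $\partial$. The graded ring is free of rank
$p^m$ over the polynomial ring on $D_x^\circ/\pi$ in the symbol of $\delta$. So
we can divide uniquely by $P$ on either side, first modulo $\pi$ and then in
$D^\circ$. Thus $P$ is not a zero divisor, and $D/DP$ and $D/PD$ are relatively
finite and free of rank $np^m$ over $D_x$. Submodules of relatively finite
modules are relatively finite, so $M$ has a left resolution by finite sums of
modules $D/DP$. By the lemma on way-out functors \cite[I, 7.1]{Ha}, we may assume
$M=D/DP$.

We trivialize the canonical sheaves by the coordinates. Then $\mb{D}M=M_1[a]$,
where $M_1:=D/PD$. Let $E$ be a quotient of the right $D$-module $M_1$. The
complex $\DR_{\ms{Y}}(E\hot M)$ is the fiber of $\partial$ acting on the de Rham
complex in the variables $x$. As in (\ref{deRham}), the relative Spencer
resolution identifies the latter with $E\otimes_{D_x}M[-a]$. Here $\partial$ acts
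by $\nabla(e\otimes u)=-e\partial\otimes u+e\otimes\partial u$. Taking $H^a$ and
using (\ref{deRham}), we get isomorphisms, natural in $E$,
\begin{equation}\label{horizontal}
\ker(\nabla\mid E\otimes_{D_x}M)\cong\mathrm{Tor}_1^D(E,M)\cong\Hom_D(M_1,E).
\end{equation}
For $E=M_1$, the class $\kappa$ corresponds to $\pm\mathrm{id}$. Write
$\kappa=\sum e_j\otimes u_j$, where $(u_j)$ is a $D_x$-basis of $M$. Contraction
with $\kappa$ gives a $D_x$-linear map
\[
\theta'\colon\Hom_{D_x}(M,D_x)\to M_1
\]
with image $\sum e_jD_x$. Pulling back a form to $\ms{X}$ amounts to discarding
$dt$ and reducing modulo $t$. So $\theta_i$ is the reduction of $\theta'$ modulo
$t$, up to shift and sign.

The relation $\nabla\kappa=0$ shows that $\sum e_jD_x$ is stable under
$\partial$. It is closed in $M_1$, and $D_x[\partial]$ is dense in $D$. Hence it
is a $D$-submodule. Let $E$ be the quotient. The image of $\kappa$ in
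$E\otimes_{D_x}M$ is zero, so the projection $M_1\to E$ is zero by
(\ref{horizontal}). Thus $\theta'$ is surjective. Its source and target are free
of the same rank over a noetherian ring, so it is bijective.
\end{proof}

\section{Passage to the limit and Poincar\'e duality}
We first show that coherence of the pull-back can be tested outside the divisor.

\begin{prop}\label{limit}
Let $i\colon\ms{X}\hookrightarrow\ms{Y}$ be as in {\rm\ref{situation}}. Let
$g\in\Gamma(\ms{Y},\mc{O})$ define divisors $W\subset Y$ and $Z\subset X$. Let
$C\subset T^*V$ be a closed conical subset which meets $\Lambda$ only in the zero
section, and let $\ms{M}$ be a coherent $\Dd{Y}({}^\dag W)$-module. Assume that
either
\begin{itemize}
\item[\rm(a)] $W=\emptyset$, and $\Car^{(m)}(\ms{M}^{(m)})\subset C$ for
infinitely many $m$, or
\item[\rm(b)] $\Sigma(\ms{M}^{(m)}|_V)\subset C$ for infinitely many $m$.
\end{itemize}
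Then $i^*\ms{M}$ is concentrated in degree $0$. If $i^*\ms{M}|_U$ is coherent as
a sheaf, then $i^*\ms{M}$ is coherent. In case {\rm(a)} we then have
$\Dd{X}\otimes i^*\ms{M}^{(m)}\xrightarrow{\sim}i^*\ms{M}$ for all large $m$ as
in the hypothesis.
\end{prop}
\begin{proof}
We first represent $i^*\ms{M}$ by an inductive system of coherent
$\ms{E}_\nu$-modules $N_\nu$, where the rings $\ms{E}_\nu$ are cofinal with the
$\DtQ{m}{X}$. In case (a), Proposition \ref{finite} allows us to take
$N_\nu=i^*\ms{M}^{(m_\nu)}$, where $m_\nu$ runs over the levels in the
hypothesis.

In case (b), fix such a level $m$, and work with global sections. For $r>m$, let
$D^{m,r}$ be the ring of series
\[
P=\sum b_{\lambda\mu}\,\partial_x^{\langle\lambda\rangle_{(m+1)}}
\partial_t^{\langle\mu\rangle_{(m)}},\qquad
b_{\lambda\mu}\in\Gamma(\ms{Y},\widehat{\mc{B}}^{(r)}_{\ms{Y}}(W)_{\mb{Q}}),
\quad b_{\lambda\mu}\to0 .
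\]
Let $D_x^{m,r}$ be the subring of series in which only $\mu=0$ occurs. These are
noetherian Banach algebras, by the same argument as for $\DtQ{m}{Y}$. The ring
$D^{m,r}$ lies between the rings of levels $m$ and $r$. We claim that
\[
M^{m,r}:=D^{m,r}\otimes\ms{M}^{(m)}\text{ is finite over $D_x^{m,r}$ for large
$r$.}
\]

Let $u_1,\dots,u_l$ generate a lattice $M^\circ$ of $\ms{M}^{(m)}$. By (b) and
the Nullstellensatz on $T^*V$, there are integers $n,n'$ such that
\[
g^{n'}\zeta_{t_j}^{\,n}u_\alpha\in
\textstyle\sum_h\zeta_{x_h}M^\circ+\pi M^\circ
\]
for all $j$ and $\alpha$. At level $m+1$ the $\zeta_{x_h}$ are divisible by $p$.
Hence in $M^{m,r}$ we have
\begin{equation}\label{relation}
\zeta_{t_j}^{\,n}u_\alpha=\pi g^{-n'}\sum_\beta c_{j\alpha\beta}\,u_\beta ,
\end{equation}
where the $c_{j\alpha\beta}\in D^{m,m+1}$ have integral coefficients and do not
depend on $r$.

The $b_{\lambda\mu}$ are functions on the affinoid $\{|g|\geq\eta\}$, where
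$\eta:=|p|^{1/p^{r+1}}$. Let $\|P\|$ be the maximum of their supremum norms. It
defines the topology of $D^{m,r}$. The affinoid contains the open polydisc of
radius $\eta$ around each of its points. So $\partial^{[\lambda]}$ acts on its
functions with norm $\leq\eta^{-|\lambda|}$, and the Leibniz formula gives
\[
\|PP'\|\leq\gamma\,\|P\|\,\|P'\|,\qquad
\gamma:=\sup_{\lambda\in\mb{N}^{a+c}}
\bigl|\lfloor\lambda/p^{m+1}\rfloor!\bigr|\,\eta^{-|\lambda|}.
\]
Both $\eta$ and $\gamma$ tend to $1$ as $r\to\infty$. Take $r$ so large that
$\epsilon:=\gamma|\pi|\eta^{-n'}<1$.

Let $T\subset D^{m,r}$ be the $D_x^{m,r}$-span of the finitely many
$\partial_t^{\langle\mu\rangle_{(m)}}$ with all $\mu_j<np^{m+1}$. Every $P$ can
be written $P_0+\sum_jP_j\zeta_{t_j}^{\,n}$, with $P_0\in T$ and
$\|P_0\|,\|P_j\|\leq\|P\|$. By (\ref{relation}),
\[
Pu_\alpha=P_0u_\alpha+\sum_\beta P'_\beta u_\beta,\qquad
\|P'_\beta\|\leq\epsilon\|P\| .
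\]
Iterating, we get $M^{m,r}=\sum_\alpha Tu_\alpha$. This proves the claim.

Choose $m_1<r_1\leq m_2<r_2\leq\cdots$ such that the claim holds for each pair
$(m_\nu,r_\nu)$. The systems $(M^{m_\nu,r_\nu})$ and $(\ms{M}^{(m)})$ are
interlaced, so they define the same object of
$\underrightarrow{LD}^b_{\mb{Q},\mathrm{qc}}$. By the open mapping theorem, a
lattice of $M^{m_\nu,r_\nu}$ is finite over the integral form of
$D_x^{m_\nu,r_\nu}$. Its Koszul homology is therefore finitely generated. By
Lemma \ref{situation}, it is killed by a power of $p$ outside degree $0$. So we
may take
\[
N_\nu:=M^{m_\nu,r_\nu}/(t),\qquad
\ms{E}_\nu:=(\widehat{\mc{B}}^{(r_\nu)}_{\ms{X}}(Z)\hot
\Dh{m_\nu+1}{X})_{\mb{Q}} .
\]

In both cases, the operators of finite order with coefficients in
$\mc{O}_{\ms{Y},\mb{Q}}[1/g]$ are dense in all our rings. So $N_\nu$ has dense
image in $N_{\nu+1}$. Since submodules of $N_{\nu+1}$ are closed, this image
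generates $N_{\nu+1}$. Thus the coherent modules
$\ms{N}_\nu:=\Dd{X}({}^\dag Z)\otimes_{\ms{E}_\nu}N_\nu$ have surjective
transition maps, and their limit is that of $i^*\ms{M}$.

Suppose that this limit is coherent on $U$. Then the union of the kernels of
$\ms{N}_1|_U\to\ms{N}_\nu|_U$ is of finite type. So the transition maps are
bijective on $U$ from some index $\nu_0$ on. By (\ref{faithful}) they are then
bijective on $X$. For $\nu\geq\nu_0$, the kernel of the surjection
$\ms{E}_\nu\otimes N_{\nu_0}\to N_\nu$ is finitely generated and maps to zero in
$\ms{N}_{\nu_0}$. Hence it maps to zero at a finite stage. Therefore $i^*\ms{M}$
is isomorphic to the coherent system $(\ms{E}_\nu\otimes N_{\nu_0})_\nu$.
\end{proof}

\begin{para}\label{reduction}
Let $f$ be a morphism of d-couples such that $f_U$ is non-characteristic for a
closed conical subset $C\subset T^*V$. We explain how to reach the situation of
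Proposition \ref{limit}. Coherence of $f^*\ms{M}$ and invertibility of $\theta_f$
are local questions, so we may lift $f$. Factor it through its graph:
\[
(\ms{X},Z)\xrightarrow{i}(\ms{X}\times\ms{Y},W')\xrightarrow{\mathrm{pr}}
(\ms{Y},W),\qquad W':=(Z\times Y)\cup(X\times W).
\]
The divisor $i^{-1}(W')$ has the same support as $Z$. The functor
$\mathrm{pr}^*$ is exact and preserves coherence, and $\theta_{\mathrm{pr}}$ is
an isomorphism by Abe's theorem. Outside $W'$, the reduction of
$\mathrm{pr}^*\ms{M}^{(m)}$ is $\mc{O}_U\boxtimes\overline{\ms{M}^{(m)}}$. So
$\Sigma$, $\Car^{(m)}$ and the cycles are transformed by $\mathrm{pr}^\circ$.
Finally, $i_U$ is non-characteristic for $\mathrm{pr}^\circ C$. Thus we may
assume that $f=i$ is as in \ref{situation}, with $W$ defined by a function $g$.

The points of $V$ over which $C\cap\Lambda$ has a non-zero vector form a closed
subset of $V$ disjoint from $X$. So some function $g'$ on $\ms{Y}$ vanishes on
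this subset and is congruent to a power of $g$ modulo $(\pi,t)$. Replace $W$ by
the divisor of $gg'$, and extend the scalars of $\ms{M}$. This changes neither
the support of $Z$ nor $i^*\ms{M}$. If $W=\emptyset$, we instead remove the zeros
of $g'$ from $\ms{Y}$. Now $C\cap\Lambda$ lies in the zero section.
\end{para}

\begin{prop}\label{criterion}
Assume that $Z$ and $W$ are empty. Let $\ms{M}$ be a coherent $\Dd{Y}$-module.
Assume that $f$ is non-characteristic for a closed conical subset which contains
$\Car^{(m)}(\ms{M}^{(m)})$ for infinitely many $m$. If $f^*\ms{M}$ is coherent as
a sheaf, then $f^*\ms{M}$ and the $f^*\ms{H}^j(\mb{D}\ms{M})$ are coherent
modules, and $\theta_f$ is an isomorphism.
\end{prop}
\begin{proof}
By \ref{reduction} we are in case (a) of Proposition \ref{limit}. So $i^*\ms{M}$
is coherent. For large $m$ as in the hypothesis, $\theta_i$ is the composite
\[
\mb{D}i^*\ms{M}\xrightarrow{\sim}\Dd{X}\otimes\mb{D}i^*\ms{M}^{(m)}
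\xrightarrow{\sim}\Dd{X}\otimes i^*\mb{D}\ms{M}^{(m)}\to i^*\mb{D}\ms{M}.
\]
The first two maps are isomorphisms by Propositions \ref{limit} and
\ref{dualfinite}. These factorizations are compatible as $m$ varies, and the last
map becomes bijective on cohomology in the limit over $m$. Hence $\theta_i$ is an
isomorphism of complexes of sheaves. By Lemma \ref{ext}, the modules
$\ms{H}^j(\mb{D}\ms{M})$ also satisfy (a). So
$i^*\ms{H}^j(\mb{D}\ms{M})=\ms{H}^j(i^*\mb{D}\ms{M})$. This is coherent as a
sheaf, hence coherent by Proposition \ref{limit}.
\end{proof}

\begin{thm}\label{main}
Let $f\colon(\ms{X},Z)\to(\ms{Y},W)$ be a morphism of d-couples, and let
$\ms{M}\in D^b_{\mathrm{coh}}(\Dd{Y}({}^\dag W))$. Assume that either
\begin{itemize}
\item[\rm(i)] $f_U$ is smooth, or
\item[\rm(ii)] the modules $\ms{H}^j(\ms{M})|_V$ are holonomic, and $f_U$ is
non-characteristic for their characteristic varieties.
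\end{itemize}
Then $f^!\ms{M}$ and $f^!\mb{D}\ms{M}$ are coherent, and {\rm(\ref{PD})} is an
isomorphism compatible with Frobenius. If $\ms{M}$ is a module, so is
$f^*\ms{M}$. In case {\rm(ii)}, $f^*\ms{M}|_U$ is then holonomic, and
$\Car(f^*\ms{M}|_U)\subset f_U^\circ\Car(\ms{M}|_V)$. If moreover
$\dim\varpi^{-1}\Car(\ms{M}|_V)\leq d_X$, then
\[
\CC(f^*\ms{M}|_U)=f_U^\circ\CC(\ms{M}|_V).
\]
\end{thm}
\begin{proof}
Compatibility with Frobenius was recalled in \ref{theta}. By truncation, we may
assume that $\ms{M}$ is a module.

Suppose first that the divisors are empty. Case (i) is then Abe's theorem. In
case (ii), we may assume by \ref{reduction} that $f=i$ and that
$\Car(\ms{M})\cap\Lambda$ lies in the zero section. Let $m$ be so large that
$\ms{M}^{(m)}$ is holonomic and Theorem \ref{stable} applies. Put
$\ms{N}_m:=i^*\ms{M}^{(m)}$. By Propositions \ref{finite} and \ref{dualfinite},
$\ms{N}_m$ is a coherent module with dual $i^*\mb{D}\ms{M}^{(m)}$. This dual is
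concentrated in degree $0$, by Lemma \ref{ext} and Proposition \ref{finite}. So
$\ms{N}_m$ is holonomic. As in the proof of Proposition \ref{limit}, there is an
exact sequence
\[
0\to\ms{K}_m\to\DhQ{m+1}{X}\otimes\ms{N}_m\to\ms{N}_{m+1}\to0 .
\]
Proposition \ref{mono} gives
\[
\CC_{d_X}(\ms{N}_{m+1})+\CC_{d_X}(\ms{K}_m)\preceq\CC_{d_X}(\ms{N}_m).
\]
The degrees lie in a well-ordered set. So $\CC_{d_X}(\ms{K}_m)=0$ for large $m$,
which means that $\dim\Sigma(\ms{K}_m)<d_X$. On the other hand, $\ms{K}_m$ is the
kernel of a surjection of holonomic modules. Hence
$\sext^j(\ms{K}_m,\DhQ{m+1}{X})=0$ for $j>d_X$. By Lemma \ref{ext},
$\Sigma(\ms{K}_m)$ has no component of dimension $<d_X$. Therefore $\ms{K}_m=0$
for large $m$.

It follows that $i^*\ms{M}$ is a holonomic module with model $(\ms{N}_m)$. By
Proposition \ref{criterion}, $\theta_i$ is an isomorphism. The assertions on
$\Car$ and $\CC$ follow from Proposition \ref{finite} (ii) and Theorem
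\ref{stable}.

Now allow divisors. Put $C:=T^*V$ in case (i), and $C:=\Car(\ms{M}|_V)$ in case
(ii). Then $f_U$ is non-characteristic for $C$. For large $m$ we have
$\Sigma(\ms{M}^{(m)}|_V)\subset C$; in case (ii) this is Theorem \ref{stable}. By
the first part of the proof, $f^*\ms{M}|_U$ is coherent. By \ref{reduction} and
case (b) of Proposition \ref{limit}, $f^*\ms{M}$ is a coherent module. The
complex $\mb{D}\ms{M}$ satisfies the same hypothesis as $\ms{M}$, so
$f^*\mb{D}\ms{M}$ is coherent too. Thus $\theta_f$ is defined, and its cone is
coherent and vanishes on $U$. We conclude by (\ref{faithful}).
\end{proof}

\begin{rem*}
Put $f^+:=\mb{D}\circ f^!\circ\mb{D}$. Applied to $\mb{D}\ms{M}$, the theorem
gives $f^!\ms{M}\cong f^+\ms{M}(d_f)[2d_f]$. Every morphism is non-characteristic
for the zero section. So this formula contains both the smooth case
\cite[5.5]{Ab1} and the purity theorem \cite[5.6]{Ab1}.
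\end{rem*}

\section{Non-holonomic modules}
In this last section there is no divisor. We show that holonomicity cannot be
removed from Theorem \ref{main} (ii).

\begin{thm}\label{converse}
A coherent $F$-$\Dd{Y}$-module $\ms{M}$ is holonomic if and only if $f^!\ms{M}$
is coherent as a sheaf for every morphism $f$ which is non-characteristic for
$\Car(\ms{M})$.
\end{thm}
\begin{proof}
The condition is necessary by Theorem \ref{main}. Assume that it holds, and that
$\dim\Car(\ms{M})>d:=d_Y$. The condition is inherited by \'etale pull-backs.
Below, $m$ runs over the large multiples of $s$. By \ref{frob}, the sets $\Sigma$
and $\Car^{(m)}$ of a coherent $F$-module do not depend on such $m$.

Among the images in $Y$ of the components of $\Car(\ms{M})$ of dimension $>d$,
choose a maximal one $B$, and put $b:=\dim B$. Shrink $\ms{Y}$ around the generic
point of $B$. We may assume that all these components have image $B$, and that
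$B$ is the special fiber of a smooth closed formal subscheme
$u\colon\ms{B}\hookrightarrow\ms{Y}$. Write $\dim\Car(\ms{M})=d+e$, so that
$1\leq e\leq b$.

Consider the coherent $F$-module $\ms{M}':=\ms{H}^{-e}(\mb{D}\ms{M})$. By Lemma
\ref{ext}, $\Sigma(\ms{M}'^{(m)})$ is, up to sign, the union of the components of
dimension $d+e$ of $\Sigma(\ms{M}^{(m)})$. By \ref{cones}, each of them has dense
image in $B$. So $\ms{M}'$ is supported on $B$. The theorem of
Berthelot--Kashiwara (\cite[5.3.3]{Be3}, \cite{Ca2}) says that $u_+$ and $u^!$
are inverse equivalences between coherent modules on $\ms{B}$ and coherent
modules supported on $B$. Thus $\ms{M}'=u_+\ms{G}$ for the coherent $F$-module
$\ms{G}:=u^!\ms{M}'$.

For large $m$ we have $\ms{M}'^{(m)}\cong u_+\ms{G}^{(m)}$. The reduction of this
module is locally
$\bigoplus_\mu\partial^{\langle\mu\rangle}\otimes\overline{\ms{G}^{(m)}}$, where
$\partial$ denotes the normal derivations. Hence $\Sigma(\ms{M}'^{(m)})$ and
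$\Car(\ms{M}')$ are the inverse images of $\Sigma(\ms{G}^{(m)})$ and
$\Car(\ms{G})$ in $B\times_YT^*Y$. In particular $\Sigma(\ms{G}^{(m)})$ has pure
dimension $b+e$ and dense image in $B$.

Choose a general closed point $y$ in this image. The fiber $\Car(\ms{M})_y$ has
dimension $\leq d+e-b$. After extending the residue field by an \'etale covering,
we find a subspace of $T^*_yY$ of dimension $b-e$ which meets
$\Car(\ms{M})_y\cup(T^*_BY)_y$ only in $0$. Take functions $t_1,\dots,t_{b-e}$
vanishing at $y$ whose differentials span this subspace. Near $y$ they define
closed immersions $i\colon\ms{X}\hookrightarrow\ms{Y}$ and
$j\colon\ms{B}'\hookrightarrow\ms{B}$ as in \ref{situation}, with $B'$ connected
of dimension $e$. After shrinking, $\ms{M}^{(m)}$ and $\ms{G}^{(m)}$ satisfy the
hypothesis of Proposition \ref{finite} for $i$ and $j$ respectively.

By our assumption and Proposition \ref{criterion}, $i^*\ms{M}'$ is coherent. It
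is supported on $B'$, and its extraordinary pull-back to $\ms{B}'$ is a shift of
$j^*\ms{G}$. So $j^*\ms{G}$ is coherent, again by Berthelot--Kashiwara. By
Proposition \ref{limit} and Corollary \ref{rank}, the number
$r_m:=\rk(j^*\ms{G}^{(m)})$ is independent of $m$ for large $m$.

The set $\varpi^{-1}\Sigma(\ms{G}^{(m)})$ is non-empty by the choice of $y$. Its
components have dimension $\geq(b+e)-(b-e)=2e$, and it is finite over $T^*B'$.
Hence it has pure dimension $2e$, and Proposition \ref{finite} (ii) gives
\[
r_m[T^*B']=j^\circ Z_{b+e}(\ms{G}^{(m)})\neq0 .
\]
By (\ref{frobcycle}) we get $r_{m+s}=q^{-e}r_m\neq r_m$, a contradiction.
\end{proof}

\begin{para}\label{example}
It remains to exhibit a non-holonomic coherent $F$-module. Our example is a
$p$-adic analog of Hadamard's ill-posed Cauchy problem for the Laplacian.

Let $\ms{Y}:=\widehat{\mb{G}}_m^2$, with coordinates $x,y$, and put
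$\vartheta=(\vartheta_1,\vartheta_2):=(x\partial_x,y\partial_y)$. Let $\Theta$ be
a non-constant homogeneous polynomial in two variables over $R$ whose reduction
$\overline{\Theta}$ has no zero in $\mb{F}_p^2\setminus\{0\}$. Put
\[
\ms{M}:=\Dd{Y}/\Dd{Y}\,\Theta(\vartheta),
\]
with its evident model, which we consider for all $m\geq0$.

Let $H_m$ be the ring of functions of $\vartheta\in\mb{Z}_p^2$ which are given on
each coset $c+p^m\mb{Z}_p^2$ by a restricted power series over $R$ in
$(\vartheta-c)/p^m$. We have $x^l\partial_x^{[l]}=\binom{\vartheta_1}{l}$.
Amice's theorem \cite{Am} says that the products of the functions
$\lfloor l_h/p^m\rfloor!\binom{\vartheta_h}{l_h}$, for $h=1,2$, form an
orthonormal basis of $H_m$. Hence
\[
\Gamma(\ms{Y},\Dh{m}{Y})=\widehat{\bigoplus}_{a,b\in\mb{Z}}\,x^ay^bH_m .
\]
On each coset other than $p^m\mb{Z}_p^2$, the function $\Theta$ is a power of $p$
times a unit. Therefore
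\begin{equation}\label{explicit}
\Gamma(\ms{Y},\ms{M}^{(m)})=\widehat{\bigoplus}_{a,b\in\mb{Z}}\,
x^ay^b\,K\langle\vartheta/p^m\rangle/(\Theta).
\end{equation}
Let $\phi$ be the $R$-morphism $(x,y)\mapsto(x^p,y^p)$. Since $\Theta$ is
homogeneous, the substitution $\vartheta\mapsto\vartheta/p^m$ gives an
isomorphism $\phi^{m*}\ms{M}^{(0)}\cong\ms{M}^{(m)}$. It follows that
\begin{equation}\label{carexample}
\Car^{(m)}(\ms{M}^{(m)})=
\bigl\{\overline{\Theta}\bigl((x\xi_1)^{p^m},(y\xi_2)^{p^m}\bigr)=0\bigr\}.
\end{equation}
If $\Theta$ has coefficients in $\mb{Z}$, the isomorphism for $m=s$ gives a
Frobenius structure on $\ms{M}$. Then
$\Car(\ms{M})=\{\overline{\Theta}(x\xi_1,y\xi_2)=0\}$, which has dimension $3$.

\begin{prop*}
Let $\Theta$ be a binary quadratic form over $\mb{Z}$ which is anisotropic modulo
$p$, and let $i\colon\ms{X}=\{y=1\}\hookrightarrow\ms{Y}$. Then $i$ is
non-characteristic for the coherent $F$-module $\ms{M}$. The complexes
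$\mb{D}i^*\ms{M}$ and $i^*\mb{D}\ms{M}$ are not isomorphic, where $\mb{D}$ is
given by the formula in {\rm\ref{facts}}. In particular $i^*\ms{M}$ is not
coherent.
\end{prop*}
\begin{proof}
The first assertion holds because $\overline{\Theta}(0,1)\neq0$. Let
$\epsilon_m\in\Dh{m}{X}$ be the characteristic function of
$\{\vartheta_1\in p^m\mb{Z}_p\}$. The ring
$K\langle\vartheta/p^m\rangle/(\Theta)$ has the basis $1,\vartheta_2$ over
$K\langle\vartheta_1/p^m\rangle$. So (\ref{explicit}) gives
$i^*\ms{M}^{(m)}=(\DhQ{m}{X}\,\epsilon_m)^2$. In the limit,
\[
i^*\ms{M}=\ms{L}^2,\qquad
\ms{L}:=\Dd{X}\Big/\sum_m\Dd{X}(1-\epsilon_m).
\]
The module $\ms{L}$ is non-zero, since it maps onto $\mc{O}_{\ms{X},\mb{Q}}$.

A local section of $\shom(\ms{L},\Dd{X})$ is an operator $P$ with
$P=\epsilon_mP$ for all $m$. We have $\vartheta_1\epsilon_m\in p^m\Dh{m}{X}$. So
$\vartheta_1P$ kills every function, and $\partial_xP=0$. Writing
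$P=\sum\partial_x^{[l]}b_l$, we get $P=0$. Hence
$\ms{H}^{-1}(\mb{D}i^*\ms{M})=0$.

On the other hand, $\Theta(\vartheta)$ is not a zero divisor at level $0$, hence
not in $\Dd{Y}$ by flatness. It is its own adjoint for the form
$dx\wedge dy/xy$. So $\mb{D}\ms{M}\cong\ms{M}[1]$, and
$\ms{H}^{-1}(i^*\mb{D}\ms{M})=\ms{L}^2\neq0$. The last assertion now follows from
Proposition \ref{criterion}.
\end{proof}
\end{para}

\begin{rem*}
Suppose that $k\neq\mb{F}_p$, and take $\Theta=\vartheta_1-\alpha\vartheta_2$
with $\bar\alpha\notin\mb{F}_p$. By (\ref{carexample}),
$\Car^{(m)}(\ms{M}^{(m)})$ is the hypersurface
$x\xi_1=\bar\alpha^{1/p^m}y\xi_2$, which changes at every step. So holonomicity
cannot be removed from Theorem \ref{stable} either.
\end{rem*}

\begin{thebibliography}{GLQ}\footnotesize
\bibitem[Ab1]{Ab1} T.~Abe, \emph{Explicit calculation of Frobenius isomorphisms
and Poincar\'e duality in the theory of arithmetic $\ms{D}$-modules},
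arXiv:1105.5796; Rend. Semin. Mat. Univ. Padova 131 (2014).
\bibitem[Ab2]{Ab2} T.~Abe, \emph{Rings of microdifferential operators for
arithmetic $\ms{D}$-modules}, arXiv:1104.1574; Bull. Soc. Math. France 143
(2015).
\bibitem[Ab3]{Ab3} T.~Abe, \emph{Langlands correspondence for isocrystals and the
existence of crystalline companions for curves}, J. Amer. Math. Soc. 31 (2018).
\bibitem[Am]{Am} Y.~Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math.
France 92 (1964).
\bibitem[ACG]{ACG} A.~Assi, F.~J.~Castro-Jim\'enez, M.~Granger, \emph{How to
calculate the slopes of a $\ms{D}$-module}, Compositio Math. 104 (1996).
\bibitem[Be1]{Be1} P.~Berthelot, \emph{$\ms{D}$-modules arithm\'etiques I.
Op\'erateurs diff\'erentiels de niveau fini}, Ann. Sci. \'Ec. Norm. Sup\'er. 29
(1996).
\bibitem[Be2]{Be2} P.~Berthelot, \emph{$\ms{D}$-modules arithm\'etiques II.
Descente par Frobenius}, M\'em. Soc. Math. France 81 (2000).
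\bibitem[Be3]{Be3} P.~Berthelot, \emph{Introduction \`a la th\'eorie
arithm\'etique des $\ms{D}$-modules}, Ast\'erisque 279 (2002).
\bibitem[Bi]{Bi} T.~Bitoun, \emph{On the $p$-supports of a holonomic
$\ms{D}$-module}, Invent. Math. 215 (2019).
\bibitem[Ca1]{Ca1} D.~Caro, \emph{Holonomie sans structure de Frobenius et
crit\`eres d'holonomie}, Ann. Inst. Fourier 61 (2011).
\bibitem[Ca2]{Ca2} D.~Caro, \emph{Syst\`emes inductifs coh\'erents de
$\ms{D}$-modules arithm\'etiques logarithmiques, stabilit\'e par op\'erations
cohomologiques}, arXiv:1207.0710.
\bibitem[Ca3]{Ca3} D.~Caro, \emph{Lagrangianity for log extendable overconvergent
$F$-isocrystals}, arXiv:1504.03969.
\bibitem[Ca4]{Ca4} D.~Caro, \emph{Betti number estimates in $p$-adic cohomology},
arXiv:1411.2933.
\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[GLQ]{GLQ} M.~Gros, B.~Le~Stum, A.~Quir\'os, \emph{A Simpson
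correspondence in positive characteristic}, arXiv:0811.1168; Publ. RIMS 46
(2010).
\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in
Math. 20, Springer, 1966.
\bibitem[Ka]{Ka} M.~Kashiwara, \emph{Algebraic study of systems of partial
differential equations}, M\'em. Soc. Math. France 63 (1995).
\bibitem[NH]{NH} C.~Noot-Huyghe, \emph{Finitude de la dimension homologique
d'alg\`ebres d'op\'erateurs diff\'erentiels faiblement compl\`etes et \`a
coefficients surconvergents}, J. Algebra 307 (2007).
\bibitem[Sa]{Sa} T.~Saito, \emph{The characteristic cycle and the singular
support of a constructible sheaf}, Invent. Math. 207 (2017).
\bibitem[Vi]{Vi} A.~Virrion, \emph{Dualit\'e locale et holonomie pour les
$\ms{D}$-modules arithm\'etiques}, Bull. Soc. Math. France 128 (2000).
\end{thebibliography}
\end{document}
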